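\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmMain}{Theorem~\ref{thm:main}}
\newtheorem*{thmModel}{Theorem~\ref{thm:model}}
\newtheorem*{thmCot}{Theorem~\ref{thm:cotorsion}}
\newtheorem*{thmDef}{Theorem~\ref{thm:definable}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Mono}{Mono}
\newcommand{\Filt}[1]{\hbox{\rm Filt-}{#1}}
\newcommand{\li}{\varinjlim}
\newcommand{\la}{\longrightarrow}
\newcommand{\K}{\mathcal{K}}
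\newcommand{\Ka}{\mathcal{K}^{\to}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\clL}{\mathcal{L}}
\newcommand{\clH}{\mathcal{H}}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\llp}[1]{{}^{\square}{#1}}
\newcommand{\rlp}[1]{{#1}^{\square}}
\newcommand{\card}[1]{\lvert{#1}\rvert}

\title{Cofibrant generation and a Hill lemma for lifting properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{18C35 (primary), 18N40, 18E10, 18G25 (secondary)}
\keywords{Locally presentable categories, cofibrant generation, combinatorial model categories, deconstructible classes, Hill lemma}

\begin{document}

\begin{abstract}
Consider a class of morphisms in a locally presentable category which is defined by the right lifting property against an arbitrary class. We prove that it is defined by the lifting property against a set if and only if it is closed under $\kappa$-direct limits for some regular cardinal $\kappa$. It follows that a model structure on a locally presentable category is combinatorial if and only if its trivial fibrations and its fibrant objects have this closure property. The same condition characterizes deconstructibility for cotorsion pairs with a generating left class in Grothendieck categories. For ordinary direct limits, we extend the countable telescope theorem from cotorsion pairs of modules to lifting properties in any locally finitely presentable category. No large cardinal axioms are used.
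\end{abstract}

\maketitle

% ------------------------------------------------------------------------------
\section*{Introduction}

Quillen's small object argument produces factorizations, approximations and model structures from a \emph{set} of morphisms. Often, however, one is given only a \emph{lifting pair} $(\clL,\R)$: two classes of morphisms which determine each other by the lifting property. The problem is then to decide whether the pair is \emph{cofibrantly generated}, that is, whether a subset of $\clL$ already determines $\R$. For cotorsion pairs in Grothendieck categories, this amounts to deconstructibility of the left class in the sense of~\cite{St}. The problem can be hard. For the cotorsion pair whose left class consists of the Whitehead groups, it is undecidable in ZFC; see~\cite{ES}.

In a locally presentable category there is one well-known necessary condition: $\R$ must be closed under $\kappa$-direct limits for some regular cardinal $\kappa$ (see~\cite[Proposition 3.3]{Ro1}). Our main result is that this condition is also sufficient, and that $\kappa$ bounds the size of the generators.

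\begin{thmMain}
Let $\kappa$ be an uncountable regular cardinal and $(\clL,\R)$ a lifting pair in a locally $<\kappa$-presentable category. Then $\R$ is closed under $\kappa$-direct limits if and only if the pair is cofibrantly generated by morphisms between $<\kappa$-presentable objects.
\end{thmMain}

We assume no solution set condition, and we do not assume that factorizations exist. Their existence is one of the conclusions.

\smallskip

The first application is an intrinsic description of the combinatorial model categories of J.~H.~Smith (see~\cite{Be,Du}).

\begin{thmModel}
A model structure on a locally presentable category is combinatorial if and only if its trivial fibrations and its fibrant objects are closed under $\kappa$-direct limits for some regular cardinal $\kappa$.
\end{thmModel}

The second one is a criterion for deconstructibility.

\begin{thmCot}
Let $(\A,\B)$ be a cotorsion pair in a Grothendieck category such that $\A$ contains a generator. Then $\A$ is deconstructible if and only if $\B$ is closed under $\kappa$-direct limits for some regular cardinal $\kappa$. In this case the pair is complete.
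\end{thmCot}

\smallskip

For $\kappa=\aleph_0$, the statement of Theorem~\ref{thm:main} would be a general form of the telescope conjecture, and it is false (Example~\ref{ex:telescope}). The following holds instead.

\begin{thmDef}
Let $(\clL,\R)$ be a lifting pair in a locally finitely presentable category such that $\R$ is closed under direct limits. Then the pair is cofibrantly generated by morphisms between countably presentable objects, and $\R$ is a definable class.
\end{thmDef}

For cotorsion pairs of modules, this is the countable telescope theorem. It is due to \v{S}aroch and \v{S}\v{t}ov\'\i\v{c}ek~\cite[Theorem 3.5]{SS} in the hereditary case and to \v{S}aroch~\cite[Theorem 6.1]{Sa} in general, and it is the closest predecessor of our results. The proof in~\cite{Sa} relies on elementary cogenerators and Mittag-Leffler conditions, which are tied to modules and to the cardinal $\aleph_0$. Our argument needs neither these tools nor singular compactness. It applies, for instance, to quasi-coherent sheaves and to simplicial sets.

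\smallskip

The main tool, Theorem~\ref{thm:hill}, is a version of the Hill lemma. The usual version~\cite[Theorem 2.1]{St} starts with one filtration and produces a large family of them. Ours produces such a family from the lifting property alone. To prove it, we assemble all potential counterexamples into a single lifting problem by means of a reduced product.

The use of reduced products for this purpose comes from~\cite[Lemma 2.3 and Proposition 2.4]{SS}. There it shows, under suitable hypotheses, that a module $M \in \A$ has many submodules $N$ with $M/N \in \A$. The new point here is a non-additive construction with three kinds of factors, which treats \emph{pairs} of pieces of all sizes at once. In the additive case it controls the subquotients $N'/N$. The passage from such a family to cell decompositions is an induction of a familiar kind; compare~\cite{Cox,CKR,LRV}. Let us also mention that the relation between cofibrant generation and accessible functorial factorizations is studied in~\cite[\S4]{Low}, \cite{Ro2} and~\cite[Appendix B]{He}.

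% ------------------------------------------------------------------------------
\section{Preliminaries}
\label{sec:prelim}

We work in ZFC, and $\kappa$ always denotes an infinite regular cardinal. Following the terminology of~\cite{St}, a \emph{$\kappa$-direct limit} is a colimit over a $\kappa$-directed poset, and an object $X$ is \emph{$<\kappa$-presentable} if $\Hom(X,-)$ preserves such colimits. A category $\K$ is \emph{locally $<\kappa$-presentable} if it is cocomplete and has a set of $<\kappa$-presentable objects of which every object is a $\kappa$-direct limit. We say ``finitely'' for $<\aleph_0$ and ``countably'' for $<\aleph_1$.

We use the following facts about such a category $\K$, all from~\cite[Chapter 1]{AR}. It is complete, and it is locally $<\lambda$-presentable for each regular $\lambda\ge\kappa$. Every object is $<\lambda$-presentable for some $\lambda$. The $<\kappa$-presentable objects form a set up to isomorphism, and they are closed under colimits of size $<\kappa$. The category $\Ka$ of morphisms of $\K$ is again locally $<\kappa$-presentable, and its $<\kappa$-presentable objects are the morphisms with $<\kappa$-presentable domain and codomain. We call these \emph{$<\kappa$-presentable morphisms}. Products and direct limits of morphisms are always taken in $\Ka$.

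\smallskip

Given $f\colon A \to B$ and $p\colon X \to Y$, a \emph{lifting problem} is a morphism $(u,v)\colon f \to p$ in $\Ka$. A \emph{solution} is a morphism $\ell\colon B \to X$ with $\ell f = u$ and $p\ell = v$. We write $f \mathbin{\square} p$ if each lifting problem $f \to p$ has a solution, and we put
$$
\llp\R = \{ f \mid f \mathbin{\square} p \textrm{ for all } p \in \R \},
\qquad
\rlp\clL = \{ p \mid f \mathbin{\square} p \textrm{ for all } f \in \clL \}.
$$
Both classes contain the isomorphisms and are closed under retracts. The first one is closed under pushouts and transfinite compositions, the second one under pullbacks, compositions and products.

A \emph{lifting pair} is a pair $(\clL,\R)$ with $\clL = \llp\R$ and $\R = \rlp\clL$. It is a \emph{weak factorization system} if, moreover, each morphism has the form $pf$ with $f \in \clL$ and $p \in \R$. A lifting pair is \emph{cofibrantly generated} by a set $\I$ if $\R = \rlp\I$. By the small object argument~\cite[Proposition 1.3]{Be}, a cofibrantly generated lifting pair in a locally presentable category is a weak factorization system with functorial factorizations.

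We denote by $\cell(\I)$ the class of transfinite compositions of pushouts of members of $\I$. It is itself closed under pushouts and transfinite compositions. For a class $\clL$ of morphisms or of objects, $\clL^{<\kappa}$ stands for a representative set of its $<\kappa$-presentable members.

\begin{defn} \label{def:closed}
A class $\R$ of morphisms is \emph{$\kappa$-closed} if it is closed under products (including the empty one) and $\kappa$-direct limits, and if $1_X \in \R$ for each $p\colon X \to Y$ in~$\R$.
\end{defn}

Thus a class of the form $\rlp\clL$ is $\kappa$-closed as soon as it is closed under $\kappa$-direct limits.

\begin{lem} \label{lem:easy}
If $\I$ consists of $<\kappa$-presentable morphisms, then $\rlp\I$ is $\kappa$-closed.
\end{lem}

\begin{proof}
A lifting problem $f \to \li p_i$, with $f \in \I$ and a $\kappa$-direct limit on the right, factors through some $p_i$. It can be solved there.
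\end{proof}

Next we set up notation for the pieces of a morphism. For a set $\sigma$, let $\Fin(\sigma)$ be the poset of its finite subsets and $\Pow_\kappa(\sigma)$ the $\kappa$-directed poset of its subsets of cardinality $<\kappa$.

\begin{defn} \label{def:presentation}
A \emph{$\kappa$-presentation} of $f\colon A \to B$ \emph{indexed by $\sigma$} is a direct system $(f_a\colon A_a \to B_a \mid a \in \Fin(\sigma))$ of $<\kappa$-presentable morphisms with colimit $f$, such that $A_\emptyset$ and $B_\emptyset$ are initial objects.

For $S \subseteq \sigma$, we let $f_S\colon A_S \to B_S$ be the colimit of the subsystem indexed by $\Fin(S)$. For $S \subseteq T \subseteq \sigma$, we denote by
$$ f_{T/S}\colon A_T \sqcup_{A_S} B_S \la B_T $$
the induced morphism from the pushout.
\end{defn}

The structure morphisms $f_S \to f_T$ need not be monomorphisms. Nevertheless, we refer to composition with them as \emph{restriction}, and write for example $h|_{B_S}$.

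\begin{lem} \label{lem:presentation}
Each morphism $f$ in a locally $<\kappa$-presentable category has a $\kappa$-presentation. For any $\kappa$-presentation of $f$, indexed by $\sigma$, the following hold:
\begin{enumerate}
\item If $\card\sigma<\kappa$, then $f$ is $<\kappa$-presentable.
\item For $S \subseteq T \subseteq \sigma$, the morphism $f_{T/S}$ has a $\kappa$-presentation indexed by $T$.
\item If $(S_\alpha \mid \alpha\le\lambda)$ is a continuous increasing chain with $S_0 = \emptyset$ and $S_\lambda = \sigma$, then $f$ is a transfinite composition of pushouts of the morphisms $f_{S_{\alpha+1}/S_\alpha}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $f = \li_{x \in P} g_x$ with $P$ directed and all $g_x$ $<\kappa$-presentable. By induction on $\card a$, choose for each non-empty finite $a \subseteq P$ an upper bound $m(a)$ of $a$, so that $m$ is monotone. Then $m$ is cofinal, and $f_a = g_{m(a)}$, together with the initial object as $f_\emptyset$, is a $\kappa$-presentation.

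(1) holds since $\card{\Fin(\sigma)}<\kappa$. For (2), take the system $(f_{a/(a \cap S)} \mid a \in \Fin(T))$ and use that pushouts commute with direct limits.

For (3), put $C_\alpha = A \sqcup_{A_{S_\alpha}} B_{S_\alpha}$. These objects form a continuous chain from $C_0 = A$ to $C_\lambda = B$ whose composition is $f$. The morphism $C_\alpha \to C_{\alpha+1}$ arises from $f_{S_{\alpha+1}/S_\alpha}$ by applying $A \sqcup_{A_{S_{\alpha+1}}} -$, so it is a pushout of $f_{S_{\alpha+1}/S_\alpha}$.
\end{proof}

% ------------------------------------------------------------------------------
\section{The Hill lemma for lifting properties}
\label{sec:hill}

In this section $\K$ is a locally $<\kappa$-presentable category, and $\kappa = \aleph_0$ is allowed. We state the result for several classes at once, since the applications require this.

\begin{thm} \label{thm:hill}
Let $(\R_j \mid j \in J)$ be a family of $\kappa$-closed classes in $\K$ with $\card J<\kappa$, and let $\clL = \bigcap_{j \in J} \llp{\R_j}$. Suppose that $f \in \clL$ is given with a $\kappa$-presentation indexed by $\sigma$. Then there is a family $\clH$ of subsets of $\sigma$ with the following properties:
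\begin{enumerate}
\item[(H1)] $\clH$ contains $\emptyset$ and $\sigma$, and it is closed under intersections and directed unions.
\item[(H2)] If $S \subseteq T$ belong to $\clH$, then $f_{T/S} \in \clL$.
\item[(H3)] If $\mu\ge\kappa$ is an uncountable regular cardinal, then each subset of $\sigma$ of cardinality $<\mu$ is contained in a member of $\clH$ of cardinality $<\mu$.
\end{enumerate}
\end{thm}

\begin{rem}
It may help to keep one example in mind. Let $\K$ be a module category and $\R$ the $\aleph_0$-closed class of epimorphisms. Then $f\colon 0 \to B$ lies in $\llp\R$ exactly when $B$ is projective. Take a presentation with all $A_a = 0$. Condition (H2) says that $B_S \to B_T$ is a monomorphism with a projective cokernel. So the theorem supplies the direct summands from which Kaplansky's decomposition of $B$ is built. Note that even the injectivity of $B_S \to B_T$ is a part of the conclusion.
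\end{rem}

The family $\clH$ will consist of the sets closed under a suitable map. By a \emph{support map} we mean a monotone map $s\colon \Fin(\sigma) \to \Pow_\kappa(\sigma)$ such that $s(\emptyset) = \emptyset$ and $a \subseteq s(a)$ for all $a$. A set $S \subseteq \sigma$ is \emph{$s$-closed} if $s(a) \subseteq S$ for each $a \in \Fin(S)$.

A \emph{partial problem} is a tuple $(S,T,p,u,v,h)$, where $S \subseteq T \subseteq \sigma$, the pair $(u,v)\colon f_T \to p$ is a lifting problem, and $h$ is a solution of its restriction $f_S \to p$. By the universal property of the pushout, these data are the same as a lifting problem $f_{T/S} \to p$. The solutions of the latter are the solutions $\ell$ of $(u,v)$ with $\ell|_{B_S} = h$.

The next proposition says that a single support map serves for any set of partial problems, however large.

\begin{prop} \label{prop:uniform}
Let $\R$ be a $\kappa$-closed class, and let $f \in \llp\R$ be given with a $\kappa$-presentation indexed by $\sigma$. Let
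$$ \big(S_i,\,T_i,\,p_i\colon X_i \to Y_i,\,u_i,\,v_i,\,h_i\big), \qquad i \in I, $$
be a set-indexed family of partial problems with $p_i \in \R$. Then there is a support map $s$ with the following property. Whenever $T_i$ is $s$-closed, the problem $(u_i,v_i)$ has a solution $\ell_i$ such that $\ell_i|_{B_a} = h_i|_{B_a}$ for all $a \in \Fin(\sigma)$ with $s(a) \subseteq S_i$.
\end{prop}

\begin{proof}
We first construct a morphism $q \in \R$. Let $*$ be the terminal object of $\K$. For each $i \in I$, the partial problem gives a commutative diagram in $\Ka$:
\begin{equation} \label{eq:ladder}
\begin{CD}
f_{S_i} @>>> f_{T_i} @>>> f \\
@V{(u_i|_{A_{S_i}},\,h_i)}VV @VV{(u_i,v_i)}V @VVV \\
1_{X_i} @>{(1,\,p_i)}>> p_i @>>> 1_*.
\end{CD}
\end{equation}
All three terms of the lower row belong to $\R$. For $c \in \Pow_\kappa(\sigma)$ we put
$$
q_{c,i} =
\begin{cases}
1_{X_i} & \textrm{if } c \subseteq S_i, \\
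p_i     & \textrm{if } c \subseteq T_i \textrm{ and } c \not\subseteq S_i, \\
1_*     & \textrm{if } c \not\subseteq T_i.
\end{cases}
$$
As $c$ grows, $q_{c,i}$ can only move to the right along the lower row of~\eqref{eq:ladder}. The morphisms of that row therefore make $(q_{c,i} \mid c \in \Pow_\kappa(\sigma))$ a $\kappa$-direct system. Define
$$
q_c = \prod_{i \in I} q_{c,i}\colon U_c \la V_c
\qquad \textrm{and} \qquad
q = \li_{c \in \Pow_\kappa(\sigma)} q_c\colon U \la V.
$$
Since $\R$ is $\kappa$-closed, we have $q \in \R$.

Next we construct a lifting problem $f \to q$. Let $a \in \Fin(\sigma)$ and $a \subseteq c \in \Pow_\kappa(\sigma)$. The term of the upper row of~\eqref{eq:ladder} which lies above $q_{c,i}$ is $f_W$, where $W$ is the first of the sets $S_i$, $T_i$, $\sigma$ that contains $c$. So we have a composite $f_a \to f_W \to q_{c,i}$. These composites are the components of a morphism
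$$ e_{a,c}\colon f_a \la q_c. $$
The morphisms $e_{a,c}$ are compatible with restriction in $a$ and, because~\eqref{eq:ladder} commutes, with the transition morphisms in $c$. Hence they induce $e\colon f \to q$. As $f \in \llp\R$, the problem $e$ has a solution $\ell\colon B \to U$.

Now we read off $s$ from $\ell$. By induction on $\card a$, we choose $s(a) \in \Pow_\kappa(\sigma)$, containing $a$ and all $s(b)$ with $b \subsetneq a$, and a morphism $\ell_a\colon B_a \to U_{s(a)}$ such that:
\begin{enumerate}
\item[(i)] the composite of $\ell_a$ with $U_{s(a)} \to U$ is $\ell|_{B_a}$,
\item[(ii)] $\ell_a$ is a solution of $e_{a,s(a)}$,
\item[(iii)] for each $b \subsetneq a$, the composite of $\ell_b$ with $U_{s(b)} \to U_{s(a)}$ is $\ell_a|_{B_b}$.
\end{enumerate}
For $a = \emptyset$ we can take $s(a) = \emptyset$, since $A_\emptyset$ and $B_\emptyset$ are initial. Let $a \ne \emptyset$. As $B_a$ is $<\kappa$-presentable, $\ell|_{B_a}$ factors through some $U_c$, and we may assume that $c$ contains $a$ and all $s(b)$ with $b \subsetneq a$. Conditions (ii) and (iii) are finitely many equations between morphisms from $<\kappa$-presentable objects to $U_c$ or $V_c$. They hold after passing to $U$ or $V$, so they hold after enlarging $c$. This completes the construction of the support map $s$.

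Finally, let $T_i$ be $s$-closed. For $a \in \Fin(T_i)$ we have $s(a) \subseteq T_i$, so $q_{s(a),i}$ is $1_{X_i}$ or $p_i$. In either case the $i$-th factor of $U_{s(a)}$ is $X_i$, and the transition morphisms between these factors are identities. By (iii), the $i$-th components $\ell_{a,i}\colon B_a \to X_i$ of the morphisms $\ell_a$ are compatible. They define $\ell_i\colon B_{T_i} \to X_i$.

If $s(a) \subseteq S_i$, then by (ii) the morphism $\ell_{a,i}$ solves the problem $f_a \to f_{S_i} \to 1_{X_i}$. This means that $\ell_{a,i} = h_i|_{B_a}$, and in particular $\ell_{a,i}$ solves the restriction of $(u_i,v_i)$ to $f_a$. If $s(a) \not\subseteq S_i$, then (ii) says directly that $\ell_{a,i}$ solves this restriction. Since $f_{T_i}$ is the colimit of the $f_a$, the morphism $\ell_i$ is a solution of $(u_i,v_i)$ with the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hill}]
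Fix $j \in J$, and let $I_j$ be the set of all pairs $S \subseteq T$ of subsets of $\sigma$ such that $f_{T/S} \notin \llp{\R_j}$. For each such pair, choose a lifting problem $f_{T/S} \to p$ with $p \in \R_j$ which has no solution. Let $s_j$ be the support map which Proposition~\ref{prop:uniform} gives for this family of partial problems.

Suppose that $(S,T) \in I_j$ and that both $S$ and $T$ are $s_j$-closed. Let $(S,T,p,u,v,h)$ be the chosen partial problem. The proposition yields a solution $\ell$ of $(u,v)$ which agrees with $h$ on $B_a$ for all $a \in \Fin(S)$. Then $\ell|_{B_S} = h$, contrary to our choice. Hence $f_{T/S} \in \llp{\R_j}$ for all $s_j$-closed sets $S \subseteq T$.

Since $\kappa$ is regular and $\card J<\kappa$, the formula $s(a) = a \cup \bigcup_{j \in J} s_j(a)$ defines a support map. Let $\clH$ be the family of all $s$-closed sets. We have just proved (H2), and (H1) is clear. For (H3), start with a set $S_0$ of cardinality $<\mu$ and put $S_{n+1} = \bigcup_{a \in \Fin(S_n)} s(a)$. Then $\bigcup_{n<\omega} S_n$ is $s$-closed and has cardinality $<\mu$.
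\end{proof}

% ------------------------------------------------------------------------------
\section{Cofibrant generation}
\label{sec:generation}

The family in Theorem~\ref{thm:hill} contains sets of all relevant sizes and is closed under all directed unions. For this reason, singular cardinals need no separate treatment in the following induction.

\begin{thm} \label{thm:cell}
Let $\kappa$ be an uncountable regular cardinal and $\K$ a locally $<\kappa$-presentable category. Let $(\R_j \mid j \in J)$ be a family of $\kappa$-closed classes with $\card J<\kappa$, and let $\clL = \bigcap_{j \in J} \llp{\R_j}$. Then $\clL = \cell(\clL^{<\kappa})$.
\end{thm}

\begin{proof}
The class $\clL$ is closed under pushouts and transfinite compositions, so it contains $\cell(\clL^{<\kappa})$. Conversely, we prove by induction on a cardinal $\lambda$ that each $f \in \clL$ with a $\kappa$-presentation indexed by a set of cardinality $\lambda$ belongs to $\cell(\clL^{<\kappa})$. For $\lambda<\kappa$, this follows from Lemma~\ref{lem:presentation}(1).

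Let $\lambda\ge\kappa$ and identify the indexing set with $\lambda$. Take $\clH$ from Theorem~\ref{thm:hill}. For $\alpha\le\lambda$, let $S_\alpha$ be the least member of $\clH$ containing $\alpha = \{\gamma \mid \gamma<\alpha\}$. By (H1), these sets exist and form a continuous chain with $S_0 = \emptyset$ and $S_\lambda = \lambda$. For $\alpha<\lambda$, property (H3) with $\mu = \max(\kappa,\card\alpha^+) \le \lambda$ shows that $\card{S_\alpha}<\lambda$.

Each $f_{S_{\alpha+1}/S_\alpha}$ lies in $\clL$ by (H2), and it has a $\kappa$-presentation indexed by $S_{\alpha+1}$ by Lemma~\ref{lem:presentation}(2). By the inductive hypothesis it belongs to $\cell(\clL^{<\kappa})$. So does $f$, by Lemma~\ref{lem:presentation}(3).
\end{proof}

\begin{thm} \label{thm:main}
Let $\kappa$ be an uncountable regular cardinal and $(\clL,\R)$ a lifting pair in a locally $<\kappa$-presentable category. The following are equivalent:
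\begin{enumerate}
\item $\R$ is closed under $\kappa$-direct limits.
\item $\clL = \cell(\I)$ for a set $\I$ of $<\kappa$-presentable morphisms.
\item $\R = \rlp\I$ for a set $\I$ of $<\kappa$-presentable morphisms.
\end{enumerate}
If these conditions hold, $(\clL,\R)$ is a weak factorization system with functorial factorizations. In particular, a lifting pair in a locally presentable category is cofibrantly generated if and only if its right class is closed under $\lambda$-direct limits for some regular cardinal $\lambda$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:cell} gives (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) holds since $\rlp{\cell(\I)} = \rlp\I$, and (3)$\Rightarrow$(1) is Lemma~\ref{lem:easy}. The factorizations come from the small object argument. For the last statement, note that local $<\lambda$-presentability and closure under $\lambda$-direct limits both persist when $\lambda$ is increased.
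\end{proof}

\begin{rem}
If the right classes are known in advance to be of the form $\rlp\I$ for sets $\I$, Theorem~\ref{thm:cell} gives new proofs of two known results. One is the elimination of retracts from the small object argument~\cite[Proposition A.1.5.12]{Lu}, \cite{MRV}. The other is that an intersection of a set of cofibrantly generated left classes is cofibrantly generated~\cite{MR}. Their counterparts for deconstructible classes are in~\cite[Proposition 2.9]{St}.
\end{rem}

Two standard examples show the limits of Theorem~\ref{thm:main}. First, condition (1) cannot be weakened to closure under reduced products, even if there is an accessible functorial factorization.

\begin{exm}
Split monomorphisms and split epimorphisms form a weak factorization system on abelian groups, with the factorization $X \to X \oplus Y \to Y$. Split epimorphisms are closed under all reduced products. If the system were cofibrantly generated, then by (2) each abelian group would be a direct sum of groups of cardinality below a fixed bound. This fails for large powers of $\mathbb{Z}$ by~\cite[\S3]{Ch}.
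\end{exm}

Second, $\kappa$ has to be uncountable.

\begin{exm} \label{ex:telescope}
Let $V$ be a valuation domain whose maximal ideal satisfies $\mathfrak m = \mathfrak m^2 \ne 0$. In the category of $V$-modules, let $\clL$ consist of the epimorphisms whose kernel $K$ satisfies $K = K\mathfrak m$, and let $\R$ consist of the morphisms whose kernel is annihilated by $\mathfrak m$. Each lifting problem from $\clL$ to $\R$ has a unique solution, both classes are closed under retracts, and any $g\colon X \to Y$ factors as $X \to X/(\Ker g)\mathfrak m \to Y$. Hence $(\clL,\R)$ is a weak factorization system, and $\R$ is closed under direct limits. By Nakayama's lemma, each finitely presentable morphism in $\clL$ is an isomorphism. As $V \to 0$ is not in $\R$, the pair is not generated by finitely presentable morphisms.
\end{exm}

% ------------------------------------------------------------------------------
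\section{Closure under all direct limits}
\label{sec:definable}

Although finitely presentable generators may fail to exist, a right class closed under direct limits can always be described by finitary conditions. Recall that an object $X$ is \emph{injective} with respect to $g\colon C \to D$ if $\Hom(g,X)$ is surjective. We call a class of objects of a locally finitely presentable category \emph{definable} if it consists of all objects injective with respect to some set of morphisms between finitely presentable objects. Such a class is closed under products, direct limits and pure subobjects. For modules this is the usual notion of definability.

\begin{thm} \label{thm:definable}
Let $(\clL,\R)$ be a lifting pair in a locally finitely presentable category $\K$ such that $\R$ is closed under direct limits. Then $\clL = \cell(\clL^{<\aleph_1})$, and $\R$ is definable in $\Ka$.
\end{thm}

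\begin{proof}
The first assertion is Theorem~\ref{thm:cell} for $\kappa = \aleph_1$. For the second one, it is therefore enough to find for each $f \in \clL^{<\aleph_1}$ a definable class which contains $\R$ and is contained in $\rlp{\{f\}}$. The intersection of these classes will be $\R$.

We first observe that $f$ has an $\aleph_0$-presentation with a countable indexing set. Given any $\aleph_0$-presentation, $f$ is the $\aleph_1$-direct limit of the countably presentable morphisms $f_S$ with $S$ countable. So some $f_{S_0} \to f$ has a section. We can then choose countable sets $S_0 \subseteq S_1 \subseteq \cdots$ such that each composite $f_{S_n} \to f \to f_{S_0} \to f_{S_{n+1}}$ is the structure morphism. For $\sigma = \bigcup_n S_n$, the morphism $f_\sigma \to f$ is an isomorphism.

Write $\sigma$ as the union of a chain $\emptyset = a_0 \subseteq a_1 \subseteq \cdots$ of finite sets. We abbreviate $f_{a_n}$ to $f_n\colon A_n \to B_n$, and $f_{a_m/a_n}$ to $f_{m/n}$.

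We claim that for each $n$ there is $k(n) \ge n$ with the following property:
\begin{enumerate}
\item[(E$_n$)] Given a problem $f \to p$ with $p \in \R$ and a solution $h$ of its restriction to $f_{k(n)}$, the problem has a solution which agrees with $h$ on $B_n$.
\end{enumerate}
Otherwise, choose a counterexample for each candidate $k \ge n$. These form a family of partial problems with $S_k = a_k$ and $T_k = \sigma$. Let $s$ be the support map given by Proposition~\ref{prop:uniform} for $\kappa = \aleph_0$. The finite set $s(a_n)$ is contained in some $a_k$ with $k \ge n$, and then the proposition contradicts the choice of the $k$-th counterexample. This proves the claim. We can take $k(0) = 0$ since $f \in \llp\R$. As (E$_n$) persists when $k(n)$ is increased, we may also assume that $k(n) \le k(n+1)$.

Next we claim that for each $n$ there is $m \ge k(n+1)$ such that all $p \in \R$ satisfy:
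\begin{enumerate}
\item[(F$_n$)] Given a problem $f_m \to p$ and a solution $h$ of its restriction to $f_{k(n)}$, its restriction to $f_{k(n+1)}$ has a solution which agrees with $h$ on $B_n$.
\end{enumerate}
Suppose not, and choose for each $m \ge k(n+1)$ a counterexample, consisting of $f_m \to p_m$ and $h_m$. The reduced product $p = \li_r \prod_{m \ge r} p_m$ lies in $\R$. The morphisms $f_r \to \prod_{m \ge r} p_m$ induce a problem $f \to p$, and the $h_m$ induce a solution $h$ of its restriction to $f_{k(n)}$. By (E$_n$), the restriction to $f_{k(n+1)}$ has a solution which agrees with $h$ on $B_n$. Since $A_{k(n+1)}$, $B_{k(n+1)}$ and $B_n$ are finitely presentable, such a solution exists already for $\prod_{m \ge r} p_m$ with $r$ large. Its $r$-th component contradicts the choice of the $r$-th counterexample.

Fix such an $m$ for each $n$. Condition (F$_n$) says that for each morphism $f_{m/k(n)} \to p$ in $\Ka$, the composite $f_{m/n} \to f_{m/k(n)} \to p$ factors through $f_{m/n} \to f_{m/k(n+1)}$. Equivalently, $p$ is injective with respect to
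$$ f_{m/k(n)} \la f_{m/k(n)} \sqcup_{f_{m/n}} f_{m/k(n+1)}, $$
a morphism between finitely presentable objects of $\Ka$. Thus the morphisms $p$ which satisfy (F$_n$) for all $n$ form a definable class containing $\R$.

It remains to solve a problem $f \to p$ for any $p$ in this class. The restriction to $f_{k(0)} = f_0$ has a unique solution $h_0$. Using (F$_n$), we obtain inductively solutions $h_{n+1}$ of the restrictions to $f_{k(n+1)}$ such that $h_{n+1}|_{B_n} = h_n|_{B_n}$. The morphisms $h_n|_{B_n}$ are compatible, and they define a solution on $B = \li B_n$.
\end{proof}

% ------------------------------------------------------------------------------
\section{Combinatorial model categories}
\label{sec:model}

A model category is \emph{combinatorial} if it is locally presentable and both of its weak factorization systems are cofibrantly generated. We do not require functorial factorizations in the definition of a model category.

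Theorem~\ref{thm:main} applies to each of the two systems. With the help of Theorem~\ref{thm:cell} and two facts recalled in Appendix~\ref{sec:appendix}, the condition on fibrations can be reduced to one on objects.

\begin{thm} \label{thm:model}
The following are equivalent for a locally presentable model category~$\M$:
\begin{enumerate}
\item $\M$ is combinatorial.
\item For some regular $\kappa$, the trivial fibrations and the fibrations are closed under $\kappa$-direct limits.
\item For some regular $\kappa$, the trivial fibrations and the fibrant objects are closed under $\kappa$-direct limits.
\end{enumerate}
Moreover, let $\kappa$ be uncountable and $\M$ locally $<\kappa$-presentable. If the trivial fibrations and the fibrations between fibrant objects are closed under $\kappa$-direct limits, then both weak factorization systems are cofibrantly generated by $<\kappa$-presentable morphisms.
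\end{thm}

\begin{proof}
We begin with the last assertion. Let $\R_1$ be the class of trivial fibrations and $\R_2$ the class of fibrations between fibrant objects. Both are $\kappa$-closed. The class of cofibrations is $\llp{\R_1}$, and by Lemma~\ref{lem:JT} the class of trivial cofibrations is $\llp{\R_1} \cap \llp{\R_2}$. Theorem~\ref{thm:cell} applies to each of them.

The implication (1)$\Rightarrow$(2) follows from Lemma~\ref{lem:easy}, and (2)$\Rightarrow$(3) is clear. Assume (3). By Theorem~\ref{thm:main}, $\R_1 = \rlp\I$ for a set $\I$. By Lemma~\ref{lem:fibrant}, there is a set $\J$ such that $\R_2$ consists of the members of $\rlp\J$ with fibrant domain and codomain. Increase $\kappa$ so that it is uncountable, $\M$ is locally $<\kappa$-presentable and all members of $\J$ are $<\kappa$-presentable. Then $\R_2$ is closed under $\kappa$-direct limits by (3) and Lemma~\ref{lem:easy}. The first paragraph now gives (1).
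\end{proof}

For example, suppose that the cofibrations are known to be cofibrantly generated. This is so if they are the monomorphisms of a Grothendieck topos~\cite{Be}, or if $\M$ is a left Bousfield localization of a combinatorial model category. Then the closure of the fibrant objects under $\kappa$-direct limits, for some $\kappa$, is by itself necessary and sufficient for $\M$ to be combinatorial.

% ------------------------------------------------------------------------------
\section{Deconstructibility for cotorsion pairs}
\label{sec:cotorsion}

Let $\G$ be a Grothendieck category; it is locally presentable by~\cite[Lemma A.1]{St}. For a class $\clS$ of objects, $\Filt\clS$ denotes the class of unions of continuous well-ordered chains of subobjects which start at $0$ and have consecutive factors isomorphic to members of $\clS$. A class is \emph{deconstructible} if it equals $\Filt\clS$ for a set $\clS$. We write $\clS^\perp$ and ${}^\perp\clS$ for the orthogonal classes with respect to $\Ext^1_\G$. We will use Eklof's lemma, which states that $\Filt{({}^\perp\B)} = {}^\perp\B$ for any class $\B$; see~\cite[Lemma 6.2]{Ho}.

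A \emph{cotorsion pair} is a pair $(\A,\B)$ with $\A = {}^\perp\B$ and $\B = \A^\perp$. Let $\Mono(\A)$ be the class of monomorphisms with cokernel in $\A$, and $\Epi(\B)$ the class of epimorphisms with kernel in $\B$. The pair is \emph{complete} if for each $X \in \G$ there are a morphism $A \to X$ in $\Epi(\B)$ with $A \in \A$ and a morphism $X \to B$ in $\Mono(\A)$ with $B \in \B$.

The following translation into lifting properties is standard. The generator in the hypothesis makes up for the possible failure of exactness of products in $\G$.

\begin{lem} \label{lem:translation}
Let $\B$ be a class of objects such that ${}^\perp\B$ contains a generator $G$ of~$\G$.
\begin{enumerate}
\item If $\B$ is closed under products and $\kappa$-direct limits, then $\Epi(\B)$ is $\kappa$-closed.
\item $\Mono({}^\perp\B) \subseteq \llp{\Epi(\B)}$, and each member of $\llp{\Epi(\B)}$ has its cokernel in ${}^\perp\B$. If $\B$ contains all injective objects, then $\Mono({}^\perp\B) = \llp{\Epi(\B)}$.
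\item If $(\A,\B)$ is a cotorsion pair, then $(\Mono(\A),\Epi(\B))$ is a lifting pair.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $p_i \in \Epi(\B)$, then each $\Hom(G,p_i)$ is surjective. So is $\Hom(G,\prod p_i)$, and hence $\prod p_i$ is an epimorphism. Its kernel is $\prod \Ker p_i \in \B$. Closure under $\kappa$-direct limits follows from their exactness, and identities lie in $\Epi(\B)$ since $0 \in \B$.

(2) The inclusion holds because the obstruction to solving a lifting problem from a monomorphism with cokernel $A$ to an epimorphism with kernel $B$ lies in $\Ext^1_\G(A,B)$; see the proof of~\cite[Proposition 4.2]{Ho}. Let $f \in \llp{\Epi(\B)}$ have cokernel $C$. The pushout $0 \to C$ of $f$ also lies in $\llp{\Epi(\B)}$, so each epimorphism onto $C$ with kernel in $\B$ splits. If $\B$ contains the injectives, then an embedding of the domain of $f$ into an injective object factors through $f$, so $f$ is a monomorphism.

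(3) In view of (2), we only need to show that each $p \in \rlp{\Mono(\A)}$ lies in $\Epi(\B)$. Lifting against $0 \to G$ shows that $p$ is an epimorphism. The pullback $\Ker p \to 0$ lies in $\rlp{\Mono(\A)}$, so each monomorphism from $\Ker p$ with cokernel in $\A$ splits.
\end{proof}

\begin{thm} \label{thm:cotorsion}
Let $(\A,\B)$ be a cotorsion pair in a Grothendieck category $\G$ such that $\A$ contains a generator. The following are equivalent:
\begin{enumerate}
\item $\B$ is closed under $\kappa$-direct limits for some regular cardinal $\kappa$.
\item $\A$ is deconstructible.
\item $\B = \clS^\perp$ for a set $\clS$.
\end{enumerate}
In this case the pair is complete. If the cardinal $\kappa$ in \emph{(1)} is uncountable and $\G$ is locally $<\kappa$-presentable, then $\A = \Filt{\A^{<\kappa}}$.
\end{thm}

\begin{proof}
Assume (1). After increasing $\kappa$, we may assume that it is uncountable and that $\G$ is locally $<\kappa$-presentable. By Lemma~\ref{lem:translation} and Theorem~\ref{thm:main}, each $0 \to A$ with $A \in \A$ is a transfinite composition of pushouts of $<\kappa$-presentable members of $\Mono(\A)$. These pushouts are monomorphisms whose cokernels are $<\kappa$-presentable and lie in $\A$. So $\A \subseteq \Filt{\A^{<\kappa}}$, and Eklof's lemma gives the other inclusion. This proves (2) and the last assertion. Factorizing $0 \to X$ and $X \to 0$ shows that the pair is complete.

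The implication (2)$\Rightarrow$(3) follows from Eklof's lemma. The implication (3)$\Rightarrow$(1) is known~\cite[\S2]{EG}, and we recall the reason. Choose $\lambda$ such that $\G$ is locally $<\lambda$-presentable and all $S \in \clS$ are $<\lambda$-presentable. For any epimorphism $E \to S$ with $S \in \clS$, there is $E' \to E$ with $E'$ $<\lambda$-presentable such that $E' \to S$ is still an epimorphism. Hence each extension $0 \to X \to E \to S \to 0$ is a pushout of one with a $<\lambda$-presentable middle term. It follows that $\B$ consists of the objects injective with respect to a set of monomorphisms, namely those with a $<\lambda$-presentable codomain and a cokernel in $\clS$. Now (1) follows from Lemma~\ref{lem:easy}.
\end{proof}

The next corollary extends the countable telescope theorem of~\cite{SS,Sa} to categories which need not have enough projectives. An example is the category of quasi-coherent sheaves on a quasi-compact and quasi-separated scheme.

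\begin{cor} \label{cor:telescope}
Let $(\A,\B)$ be a cotorsion pair in a locally finitely presentable Grothendieck category. If $\A$ contains a generator and $\B$ is closed under direct limits, then the pair is complete, $\A = \Filt{\A^{<\aleph_1}}$, and $\B$ is definable.
\end{cor}

\begin{proof}
The first two assertions are Theorem~\ref{thm:cotorsion} for $\kappa = \aleph_1$. By Theorem~\ref{thm:definable}, $\Epi(\B)$ is definable in $\G^\to$. A morphism $X \to 0$ is injective with respect to a morphism $g \to g'$ of $\G^\to$ if and only if $X$ is injective with respect to the induced morphism between the domains of $g$ and $g'$. So $\B$ is definable.
\end{proof}

Finally, for deconstructibility it is not necessary that $\B$ be the right class of a cotorsion pair.

\begin{cor} \label{cor:roots}
Let $\B$ be a class of objects of a Grothendieck category which is closed under products and under $\kappa$-direct limits for some regular $\kappa$. If ${}^\perp\B$ contains a generator, as it always does in a module category, then ${}^\perp\B$ is deconstructible.
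\end{cor}

\begin{proof}
Let $\B'$ be the class of injective objects. By Baer's criterion~\cite[Proposition V.2.9]{Ste}, injectivity can be tested on the inclusions of the subobjects of a generator. So we can increase $\kappa$ to make it uncountable, the category locally $<\kappa$-presentable, and $\B'$ closed under $\kappa$-direct limits. By Lemma~\ref{lem:translation}, the classes $\Epi(\B)$ and $\Epi(\B')$ are $\kappa$-closed and
$$ \Mono({}^\perp\B) = \llp{\Epi(\B)} \cap \llp{\Epi(\B')}. $$
Theorem~\ref{thm:cell} and Eklof's lemma give ${}^\perp\B = \Filt{({}^\perp\B)^{<\kappa}}$, as in the proof of Theorem~\ref{thm:cotorsion}.
\end{proof}

% ------------------------------------------------------------------------------
\appendix
\section{Fibrations between fibrant objects}
\label{sec:appendix}

This appendix contains the two facts about model categories which were used in \S\ref{sec:model}. Neither of them needs local presentability.

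\begin{lem}[{\cite[Lemma 7.14]{JT}}] \label{lem:JT}
A cofibration in a model category is a weak equivalence if and only if it has the left lifting property with respect to all fibrations between fibrant objects.
\end{lem}

The set of relative cylinder inclusions in the next lemma is a standard device; see~\cite{Is,He}. We include a proof in the generality that we need.

\begin{lem} \label{lem:fibrant}
Let $\M$ be a model category whose class of trivial fibrations is $\rlp\I$ for a set $\I$. Then there is a set $\J$ of trivial cofibrations such that each morphism in $\rlp\J$ with fibrant domain and codomain is a fibration.
\end{lem}

\begin{proof}
For each $i\colon A \to B$ in $\I$, factor the codiagonal as a cofibration followed by a weak equivalence,
$$ B \sqcup_A B \overset{(j_0,j_1)}\la C \overset{\pi}\la B. $$
Then $j_0$ is a trivial cofibration. Let $\J$ be the set of these morphisms $j_0$.

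We first show that a weak equivalence $w\colon Z \to W$ between fibrant objects which lies in $\rlp\J$ is a trivial fibration. Factor $(1,w)\colon Z \to Z \times W$ as a weak equivalence $k\colon Z \to N$ followed by a fibration $(r,t)\colon N \to Z \times W$. Then $r$ and $t$ are trivial fibrations. Let $(u,v)\colon i \to w$ be a lifting problem with $i \in \I$, and let $g\colon B \to N$ solve $(ku,v)\colon i \to t$. Since $krgi = ku = gi$, we have a morphism $(krg,g)\colon B \sqcup_A B \to N$. Together with $rg\pi$, it forms a lifting problem $(j_0,j_1) \to r$. Let $H\colon C \to N$ be a solution. As $tHj_0 = wrg$, the pair $(rg,tH)$ is a lifting problem $j_0 \to w$, and it has a solution $H'$. Now $H'j_1$ solves $(u,v)$, because
$$ wH'j_1 = tg = v \qquad \textrm{and} \qquad H'j_1 i = H'j_0 i = rgi = u. $$

Now let $p\colon X \to Y$ lie in $\rlp\J$, with $X$ and $Y$ fibrant. Write $p = qj$ with $j\colon X \to W$ a trivial cofibration and $q$ a fibration. Factor $(1,j)\colon X \to X \times_Y W$ as a weak equivalence $k\colon X \to Z$ followed by a fibration $(r,w)\colon Z \to X \times_Y W$. The objects $W$, $X \times_Y W$ and $Z$ are fibrant. The morphism $w$ is a weak equivalence since $wk = j$. It lies in $\rlp\J$, being the composite of a fibration and a pullback of $p$. By the previous paragraph it is a trivial fibration, so there is $d\colon W \to Z$ with $dj = k$ and $wd = 1$. Then $(rd)j = 1$ and $p(rd) = qwd = q$. Thus $p$ is a retract of the fibration $q$.
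\end{proof}

% ------------------------------------------------------------------------------
\end{document}
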